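\documentclass[10pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\JP}{\mathcal J}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\Lsm}{L_{\mathrm{sm}}}
\newcommand{\smle}{\leq_{\mathrm{sm}}}
\newcommand{\dsm}{\operatorname{deg}_{\mathrm{sm}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\TAtwo}{\mathrm{TA}_2}
\newcommand{\CP}{\operatorname{Cup}}

\title[Antichains of separation degrees]{Definable antichains and the theory of separation degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

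\begin{document}

\begin{abstract}
Ershov's separation reducibility (1970) compares pairs of disjoint sets of natural numbers, and its degrees form a lattice $\Lsm$. Answering a question of Dvornikov and Rybina (1990), Bazhenov (2026) showed that $\Th(\Lsm)$ is recursively isomorphic to true second-order arithmetic. We give a short, self-contained proof. It rests on two facts about join-prime degrees: one formula with two parameters defines exactly their countable antichains, and every countable poset embeds into them.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{disjoint pair} is an ordered pair $(A_0,A_1)$ of subsets of $\omega$ with no common element. Following Ershov~\cite{Ers70}, one writes $(A_0,A_1)\smle(B_0,B_1)$ when some total computable function $f$ satisfies
\[
	f(A_0)\subseteq B_0 \quad\text{and}\quad f(A_1)\subseteq B_1.
\]
This preorder is the \emph{separation reducibility}, and $\Lsm$ denotes the poset of its degrees. Suprema in $\Lsm$ are induced by the operation
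\[
	(A_0,A_1)\oplus(B_0,B_1)=(A_0\oplus B_0,\,A_1\oplus B_1).
\]

Dvornikov and Rybina~\cite{DR90} proved that $\Lsm$ is a dense distributive lattice. The complexity of its first-order theory, which they left undetermined, was recently found by Bazhenov~\cite{Baz26}. Our purpose is to give a simpler proof of his result.

\begin{theorem}[Bazhenov]\label{thm:main}
	The theories $\Th(\Lsm)$ and $\TAtwo=\Th(\N,\PP(\N);+,\times,\in)$ are recursively isomorphic.
\end{theorem}

The proof in~\cite{Baz26} is built around one special antichain. A construction with three families of requirements makes its members generate a free distributive lattice and cup to their uniform join. Meets of the generators then code the edges of a graph which interprets arithmetic, and Theorem~4 of~\cite{DR90} provides the parameters that select vertices, edges, and sets.

Our main observation is that no special antichain has to be built: \emph{every} countable antichain of join-prime degrees is definable from two parameters, by the same formula (Proposition~\ref{prop:antichains}). This one fact supplies the domain of a model of arithmetic, its operations, and its set quantifiers. All that remains is to embed a poset with three levels into the join-prime degrees. We do not use meets, distributivity, the results of~\cite{DR90}, or an interpretation of arithmetic in graphs.

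Two ideas are taken from~\cite{Baz26}: only countably many join-prime degrees cup to a given degree, and $r$-cohesive sets give join-prime degrees. Both are proved below (Lemmas~\ref{lem:cup} and~\ref{lem:cohesive}). The general plan of reaching second-order arithmetic through definable countable antichains is the one Slaman and Woodin~\cite{SW86} used for the Turing degrees.

Section~\ref{sec:prelim} fixes notation and describes the steps of the argument, which are carried out in Sections~\ref{sec:antichains}--\ref{sec:finish}.

\section{Preliminaries}\label{sec:prelim}

Unexplained notions from computability theory can be found in~\cite{Odi89}. Computable functions are total, and countable sets may be finite or empty. As in~\cite{Baz26}, the bottom of $\Lsm$ is $\mathbf{0}=\dsm(\{0\},\{1\})$, so both components of a pair are taken to be non-empty.\footnote{Allowing empty components adds three degrees below $\mathbf{0}$. The theorem holds for this larger poset too, since $\Lsm$ is definable in it as the set of elements with at least three strict predecessors.} The symbols $\vee$, $\wedge$, $\mathbf{0}$ are definable from $\leq$, so it does not matter whether they are included in the language.

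We view a disjoint pair $\ul{A}=(A_0,A_1)$ as a partial coloring of $\omega$, with $\dom\ul{A}=A_0\cup A_1$ and $\ul{A}(x)=\varepsilon$ for $x\in A_\varepsilon$. A reduction of $\ul{A}$ to $\ul{B}$ is then a computable $f$ such that
\[
	f(x)\in\dom\ul{B}\ \text{ and }\ \ul{B}(f(x))=\ul{A}(x)\quad\text{for all }x\in\dom\ul{A}.
\]
Since $\ul{B}$ uses both colors, a computable function which fails this condition at only finitely many points can be corrected to a reduction.

For a computable set $R$, let $\ul{A}\restr R$ be the restriction of $\ul{A}$ to the set $R\cup\{\min A_0,\min A_1\}$. Sending $x\in R$ to $2x$ and $x\notin R$ to $2x+1$ shows that
\begin{equation}\label{eq:split}
	\ul{A}\smle(\ul{A}\restr R)\oplus(\ul{A}\restr\overline{R}).
\end{equation}

\begin{lemma}[cf.\ Lemma~2.1 of~\cite{Baz26}]\label{lem:split}
	If $\ul{A}\smle\ul{U}\oplus\ul{V}$, then $\ul{A}\restr R\smle\ul{U}$ and $\ul{A}\restr\overline{R}\smle\ul{V}$ for some computable set $R$.
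\end{lemma}
\begin{proof}
Take a reduction $f$, and let $R$ be the set of points where $f$ is even. After a correction at no more than two points, $x\mapsto\lfloor f(x)/2\rfloor$ gives each of the two reductions.
\end{proof}

\subsection{Outline of the proof}

The substance of Theorem~\ref{thm:main} is the reduction $\TAtwo\leq_m\Th(\Lsm)$. We obtain it in three steps:
\begin{enumerate}
	\item[(i)] first-order formulas can quantify over the countable antichains of join-prime degrees (Section~\ref{sec:antichains});
	\item[(ii)] the join-prime degrees contain a copy of every countable poset (Section~\ref{sec:embed});
	\item[(iii)] six antichains of a suitable poset code $(\N;+,\times)$, and Dedekind's axioms recognize the correct codes (Section~\ref{sec:finish}).
\end{enumerate}

\section{Defining countable antichains inside $\Lsm$}\label{sec:antichains}

This section is devoted to Step~(i). We need two first-order notions.

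\begin{definition}\label{def:cup}
	A degree $\mathbf{x}\neq\mathbf{0}$ is \emph{join-prime} if $\mathbf{x}\leq\mathbf{u}\vee\mathbf{v}$ always implies $\mathbf{x}\leq\mathbf{u}$ or $\mathbf{x}\leq\mathbf{v}$. Let $\JP$ be the poset of join-prime degrees. For $\mathbf{a}\in\Lsm$, put
	\[
		\CP(\mathbf{a})=\{\mathbf{x}\in\JP : \exists\mathbf{y}\,(\mathbf{a}=\mathbf{x}\vee\mathbf{y}\ \&\ \mathbf{x}\nleq\mathbf{y})\}.
	\]
\end{definition}

Except that we allow $\mathbf{x}=\mathbf{a}$, this is the set considered in~\cite{Baz26}. Shafer~\cite{Sha12} used the dual notion to code arithmetic in Medvedev degrees.

\begin{lemma}[cf.\ Lemma~3.3 of~\cite{Baz26}]\label{lem:cup}
	Each set $\CP(\mathbf{a})$ is a countable antichain in $\JP$.
\end{lemma}
\begin{proof}
Let $\mathbf{x}\in\CP(\mathbf{a})$, with witness $\mathbf{y}$. If $\mathbf{x}\leq\mathbf{z}\in\CP(\mathbf{a})$, then $\mathbf{z}\leq\mathbf{x}\vee\mathbf{y}$ and $\mathbf{z}\nleq\mathbf{y}$, so $\mathbf{z}\leq\mathbf{x}$. Thus $\CP(\mathbf{a})$ is an antichain.

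Fix $\ul{A}\in\mathbf{a}$, and consider the countably many degrees $\mathbf{a}_R=\dsm(\ul{A}\restr R)$, where $R$ is computable. Lemma~\ref{lem:split} gives $R$ with $\mathbf{a}_R\leq\mathbf{x}$ and $\mathbf{a}_{\overline{R}}\leq\mathbf{y}$. Then $\mathbf{x}\nleq\mathbf{a}_{\overline{R}}$, whereas $\mathbf{x}\leq\mathbf{a}\leq\mathbf{a}_R\vee\mathbf{a}_{\overline{R}}$ by Eq.~(\ref{eq:split}). As $\mathbf{x}$ is join-prime, $\mathbf{x}=\mathbf{a}_R$.
\end{proof}

The next lemma is the key step. We join the members of an antichain by placing them on a very sparse set of columns. Sparse joins were used by Kihara and Ng~\cite{KN24} to show that strictly increasing sequences of subTuring degrees have no suprema; see also Theorem~4 of~\cite{DR90} for a related result on upper bounds in $\Lsm$.

\begin{lemma}\label{lem:sparse}
	If $D$ is a countable antichain in $\JP$ and $S\subseteq D$, then $S=D\cap\CP(\mathbf{c})$ for some degree $\mathbf{c}$.
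\end{lemma}
\begin{proof}
List $D$ without repetitions as $\{\mathbf{p}_n:n\in I\}$, where $I\subseteq\omega$, and choose $\ul{P_n}\in\mathbf{p}_n$. For $n\in I$ and computable $f$, let
\[
	W_{n,f}=\{k: f(x)=\langle k,y\rangle\text{ for some }x\in\dom\ul{P_n}\text{ and some }y\}.
\]
There are countably many such sets. Hence there is an infinite set $K=\{k_0<k_1<\cdots\}$ that includes no infinite $W_{n,f}$: choose $k_{s+1}$ so large that the $s$-th infinite set of this form, if there is one, has an element strictly between $k_s$ and $k_{s+1}$.

For non-empty $F\subseteq I$, finite or not, define the pair $\ul{B_F}$ by
\[
	\ul{B_F}(\langle k_n,x\rangle)=\ul{P_n}(x)\quad\text{for }n\in F\text{ and }x\in\dom\ul{P_n},
\]
leaving all other numbers uncolored. Let $\mathbf{c}_F$ be its degree, and let $\mathbf{c}_\emptyset=\mathbf{0}$. A single column is computable, so
\begin{equation}\label{eq:in}
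	\mathbf{c}_F=\mathbf{p}_n\vee\mathbf{c}_{F\setminus\{n\}}\quad\text{for }n\in F.
\end{equation}
We claim that
\begin{equation}\label{eq:out}
	\mathbf{p}_n\nleq\mathbf{c}_F\quad\text{for }n\in I\setminus F.
\end{equation}
For $F=\emptyset$ this holds because $\mathbf{p}_n\neq\mathbf{0}$. Otherwise, suppose that $f$ reduces $\ul{P_n}$ to $\ul{B_F}$. Then $W_{n,f}\subseteq K$, so $W_{n,f}$ is finite. Consequently, $f$ reduces $\ul{P_n}$ to $\ul{B_G}$ for some finite non-empty $G\subseteq F$. By Eq.~(\ref{eq:in}), $\mathbf{c}_G=\bigvee_{m\in G}\mathbf{p}_m$. Being join-prime, $\mathbf{p}_n$ lies below some $\mathbf{p}_m$ with $m\in G$. This is impossible, since $m\neq n$ and $D$ is an antichain.

Now take $F=\{n:\mathbf{p}_n\in S\}$. If $n\in F$, then Eqs.~(\ref{eq:in}) and~(\ref{eq:out}) show that $\mathbf{c}_{F\setminus\{n\}}$ witnesses $\mathbf{p}_n\in\CP(\mathbf{c}_F)$. If $n\in I\setminus F$, then $\mathbf{p}_n$ is not even below $\mathbf{c}_F$. So $\mathbf{c}=\mathbf{c}_F$ is as required.
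\end{proof}

Applying the lemma twice completes Step~(i).

\begin{proposition}\label{prop:antichains}
	The countable antichains in $\JP$ are exactly the sets $\CP(\mathbf{a})\cap\CP(\mathbf{b})$, where $\mathbf{a},\mathbf{b}\in\Lsm$.
\end{proposition}
\begin{proof}
All these sets are countable antichains by Lemma~\ref{lem:cup}. Conversely, let $S$ be a countable antichain in $\JP$. Lemma~\ref{lem:sparse} with $D=S$ gives $\mathbf{a}$ such that $S\subseteq\CP(\mathbf{a})$. By Lemma~\ref{lem:cup}, we may apply it again with $D=\CP(\mathbf{a})$, and this gives $\mathbf{b}$ such that $S=\CP(\mathbf{a})\cap\CP(\mathbf{b})$.
\end{proof}

\section{Embedding posets into join-prime degrees}\label{sec:embed}

For Step~(ii) we fix an \emph{$r$-cohesive} set $C$, that is, an infinite set which no computable set splits into two infinite parts. To get one, list the computable sets as $R_0,R_1,\dots$, choose infinite sets $H_0\supseteq H_1\supseteq\cdots$ with $H_n\subseteq R_n$ or $H_n\subseteq\overline{R_n}$, and let $C$ consist of distinct points $c_n\in H_n$.

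\begin{lemma}[cf.\ Lemma~4.1 of~\cite{Baz26}]\label{lem:cohesive}
	If $\dom\ul{A}\subseteq C$, then $\dsm(\ul{A})$ is join-prime or equal to $\mathbf{0}$.
\end{lemma}
\begin{proof}
Let $\ul{A}\smle\ul{U}\oplus\ul{V}$, and take $R$ from Lemma~\ref{lem:split}. One of the pairs $\ul{A}\restr R$ and $\ul{A}\restr\overline{R}$ differs from $\ul{A}$ at only finitely many points, so it has the same degree as $\ul{A}$. Hence $\ul{A}\smle\ul{U}$ or $\ul{A}\smle\ul{V}$.
\end{proof}

We now run, inside $C$, the classical embedding argument based on independent sets, which goes back to Kleene and Post~\cite{KP54}.

\begin{proposition}\label{prop:embed}
	Every countable poset $Q$ embeds into $\JP$.
\end{proposition}
\begin{proof}
After adding two points, each incomparable with all others, we may assume that $Q$ is non-empty and has no least element. Partition $C$ into infinite sets $C_q$, $q\in Q$. There is a coloring $\gamma\colon\omega\to\{0,1\}$ such that, for every $q\in Q$ and every computable $f$ that moves infinitely many points of $C_q$,
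\begin{equation}\label{eq:generic}
	\gamma(f(x))\neq\gamma(x)\quad\text{for some }x\in C_q.
\end{equation}
Indeed, treat these countably many pairs $(q,f)$ in turn. At each step only finitely many numbers have a color, so we can pick an uncolored $x\in C_q$ with $f(x)\neq x$. Color $f(x)$ if it has no color yet, and give $x$ the opposite color. At the end, color the remaining numbers arbitrarily.

Applying Eq.~(\ref{eq:generic}) to a constant function with value in $C_q$, we see that both colors occur on $C_q$. Let $\ul{P_q}$ be the restriction of $\gamma$ to $\bigcup_{s\leq q}C_s$.

If $q\leq r$, then the identity reduces $\ul{P_q}$ to $\ul{P_r}$. If $q\nleq r$, then $C_q$ is disjoint from $\dom\ul{P_r}$. A reduction of $\ul{P_q}$ to $\ul{P_r}$ would then move every point of $C_q$ and preserve its color, contrary to Eq.~(\ref{eq:generic}). Thus $q\mapsto\dsm(\ul{P_q})$ is an order embedding. Its range omits $\mathbf{0}$, because $Q$ has no least element, and so lies in $\JP$ by Lemma~\ref{lem:cohesive}.
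\end{proof}

\section{Completing the proof of the main result}\label{sec:finish}

We treat $+$ and $\times$ as ternary relations and express equality of sets through membership. Sentences of second-order arithmetic thereby become monadic second-order sentences about two ternary relations. In any structure, their set variables are understood to range over all subsets of the domain.

\subsection{Coding arithmetic by antichains}

We use a variant of the usual coding of arithmetic in a poset (cf.~\cite{NSS98}).

\begin{definition}\label{def:code}
	A \emph{code} is a tuple $\mathcal{C}=(N,E_1,E_2,E_3,T_+,T_\times)$ of countable antichains in $\JP$ with $N\neq\emptyset$. It determines the structure $\mathcal{M}_{\mathcal{C}}=(N;R_+,R_\times)$, where for $\circ\in\{+,\times\}$ and $x_1,x_2,x_3\in N$,
	\begin{equation}\label{eq:relation}
		R_\circ(x_1,x_2,x_3)\ \Longleftrightarrow\ (\exists t\in T_\circ)\bigwedge_{i=1}^{3}(\exists e\in E_i)\,(x_i\leq e\leq t).
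	\end{equation}
\end{definition}

\begin{lemma}\label{lem:standard}
	There is a code $\mathcal{C}$ with $\mathcal{M}_{\mathcal{C}}\cong(\N;+,\times)$.
\end{lemma}
\begin{proof}
Let $Q$ be the poset with the three disjoint levels $\N$, $\N\times\{1,2,3\}$, and $\N^3$, whose order is generated by
\[
	n_i<(n_i,i)<(n_1,n_2,n_3)\quad\text{for }n_1,n_2,n_3\in\N\text{ and }i=1,2,3.
\]
By Proposition~\ref{prop:embed}, we may regard $Q$ as a subposet of $\JP$. Put $N=\N$ and $E_i=\N\times\{i\}$, and let $T_+,T_\times\subseteq\N^3$ be the graphs of addition and multiplication. Each of these sets lies within one level, so it is an antichain. For $m\in N$ and $t=(n_1,n_2,n_3)$, some element of $E_i$ lies between $m$ and $t$ if and only if $m=n_i$. Hence $R_+=T_+$ and $R_\times=T_\times$.
\end{proof}

\subsection{Recognizing the standard codes}

Let $\delta$ be the monadic second-order sentence stating that the two relations are graphs of binary operations $+$ and $\times$, and that there are elements $0$ and $1$ for which the map $s(x)=x+1$ has the following properties:
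\begin{itemize}
	\item $s$ is injective, and $0$ is not in its range;
	\item every set that contains $0$ and is closed under $s$ is the whole domain;
	\item $x+0=x$, $x+s(y)=s(x+y)$, $x\times0=0$, and $x\times s(y)=(x\times y)+x$ for all $x,y$.
\end{itemize}
These are Dedekind's axioms, and up to isomorphism $(\N;+,\times)$ is their only model. Indeed, the first two conditions make $n\mapsto s^n(0)$ a bijection from $\N$ onto the domain, and the third shows by induction that it preserves both operations. Together with Lemma~\ref{lem:standard}, this gives, for every sentence $\psi$ of second-order arithmetic,
\begin{equation}\label{eq:reduction}
	\psi\in\TAtwo\ \Longleftrightarrow\ \mathcal{M}_{\mathcal{C}}\models\delta\,\&\,\psi\ \text{ for some code }\mathcal{C}.
\end{equation}

\subsection{The two reductions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write out the right-hand side of Eq.~(\ref{eq:reduction}) as follows: quantify existentially over the six antichains, require $N\neq\emptyset$, restrict the number and set variables of $\delta\,\&\,\psi$ to elements and subsets of $N$, and expand $R_+$ and $R_\times$ by Eq.~(\ref{eq:relation}). Every subset of $N$ is itself a countable antichain in $\JP$. So the resulting statement quantifies only over degrees and over countable antichains in $\JP$.

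Now replace each antichain variable $X$ by two degree variables $a_X,b_X$, and replace $x\in X$ by the first-order formula $x\in\CP(a_X)\cap\CP(b_X)$. By Proposition~\ref{prop:antichains}, the truth value does not change. We have computed from $\psi$ a first-order sentence that holds in $\Lsm$ exactly when $\psi\in\TAtwo$. Thus $\TAtwo\leq_m\Th(\Lsm)$.

Conversely, being a disjoint pair and the relation $\smle$ are arithmetical conditions on the component sets. Replacing degrees by pairs of sets, $\leq$ by $\smle$, and equality by mutual reducibility gives $\Th(\Lsm)\leq_m\TAtwo$.

Each reduction becomes injective if we prefix double negations to its $n$-th output until it differs from all earlier outputs. By Myhill's theorem~\cite{Myh55}, two sets that are one-one reducible to each other are recursively isomorphic.
\end{proof}

\section*{Declarations}

\subsection*{AI use}
The argument and the text of this note were produced by an AI system.

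\end{document}
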